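\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mean}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}[1]{\langle#1\rangle}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{\bf A short proof of periodic behavior\\ in the Curie--Weiss model with dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai Pra, Fischer and Regoli showed that the macroscopic equation of the Curie--Weiss model with dissipation has a globally attracting fixed point at high temperature, and a unique periodic orbit, attracting every other nonconstant trajectory, at low temperature. We give a short proof of this theorem. Existence, uniqueness and attraction of the orbit all follow from one inequality between the amplitudes of two oscillations, which we obtain from a first order linear equation.
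\end{abstract}

\section{Introduction}

A large system of interacting components may oscillate although no periodic force acts on it. In the simplest cases a macroscopic variable obeys an equation of Li\'enard type,
\begin{equation}\label{intro}
\ddot x+f(x)\dot x+\omega^2x=0,
\end{equation}
with a damping $f$ that is negative for small $|x|$ and positive for large $|x|$. Small oscillations gain energy and large ones lose it. The problem is to show that the two effects balance on exactly one periodic orbit, and that this orbit is approached from every state other than rest.

The classical example is the van der Pol oscillator. The example treated here is due to Dai Pra, Fischer and Regoli \cite{DFR}, who let the interaction of a mean field spin system dissipate over time. Their main result is the complete phase diagram of the macroscopic equation in the absence of extra noise, restated below as Theorem~\ref{th:cycle}. Variants of the model have since been studied in \cite{AT,CF}.

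Three methods are known to give the periodic part of this result. The first, followed in \cite{DFR}, is the energy method of Li\'enard \cite{Lienard}, extended in \cite{LS,CV}. It splits the energy gained in half a turn into three integrals and studies each as the orbit grows. The second, due to Sansone \cite{Sansone} and Massera \cite{Massera}, applies when $f$ increases with $|x|$. It takes a cycle, which is shown to be star-shaped \cite{CRV}, and uses its dilates as trapping curves; see \cite{SV} for the history. The third uses an auxiliary function of Dulac type \cite{Sabatini,GG1,GG2} and gives the shortest uniqueness proofs we know. The last two methods rely on the Poincar\'e--Bendixson theorem to produce a cycle.

The aim of this paper is a proof in which existence, uniqueness and attraction are a single step. If an oscillation starts at rest from $-a$ and next comes to rest at $R(a)$, we show that
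\[
1<\frac{R(b)}{R(a)}<\frac ba\qquad(0<a<b).
\]
The successive amplitudes of a trajectory then form a monotone sequence, whose limit is the only fixed point of $R$. Besides one-variable calculus, we use only existence, uniqueness and continuous dependence for ordinary differential equations.

The idea of comparing orbits by dilation belongs to Sansone and Massera, whose work is the closest to ours. Massera also remarked, without details, that star-shapedness should be unnecessary (see \cite{SV}). Comparing scalar arcs through an integrating factor is a standard device, used recently in other coordinates in \cite{CLWZ}, and the iteration of increasing sublinear maps is classical \cite{Kras}. Our contribution is to apply the dilation to two arbitrary half-oscillations, normalized to start at the same point. The integrating factor is then at most one, so the singular endpoints need no analysis and no cycle has to be known in advance. We are not aware of this form of the argument in the literature.

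Section~2 recalls the model and its macroscopic limit. Section~3, which can be read on its own, proves the main theorem. Section~4 compares the proof with the earlier ones. For completeness, the Appendix gives a direct proof of the limit theorem of \cite{DFR}.

\section{Microscopic and macroscopic dynamics}

\subsection{The microscopic process}

Fix $\alpha,\beta,\sigma\ge0$. Each site $i=1,\dots,N$ carries a spin $s_i\in\{-1,1\}$ and a field $\lambda_i\in\R$, and $m_N:=\frac1N\sum_is_i$ is the magnetization. The spin $s_i$ flips at rate $1+\tanh(s_i\lambda_i)$, while
\begin{equation}\label{micro}
\dd\lambda_i=-\alpha\lambda_i\dd t+\sigma\dd B_i-\beta\dd m_N,
\end{equation}
with independent Brownian motions $B_i$. Thus $\alpha$ measures the dissipation, $\beta$ is the inverse temperature, and $\sigma$ is the strength of the extra noise.

\subsection{The macroscopic limit}

As $N\to\infty$, a single site is described by the nonlinear process
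\begin{equation}\label{proc}
\left\{\begin{aligned}
&\Sigma_t\to-\Sigma_t\quad\text{at rate }1+\tanh(\Sigma_t\Lambda_t),\\
&\dd\Lambda_t=\bigl(-\alpha\Lambda_t+2\beta\bk{P_t,s+\tanh\lambda}\bigr)\dd t+\sigma\dd B_t,\\
&P_t=\mathrm{law}(\Sigma_t,\Lambda_t),
\end{aligned}\right.
\end{equation}
where $\bk{P,\varphi}:=\int\varphi\dd P$. Its generator at time $t$ is
\[
\mathcal L(P_t)\varphi=(1+s\tanh\lambda)\bigl(\varphi(-s,\lambda)-\varphi(s,\lambda)\bigr)
+\bigl(2\beta\bk{P_t,s+\tanh\lambda}-\alpha\lambda\bigr)\partial_\lambda\varphi+\tfrac{\sigma^2}2\partial_\lambda^2\varphi .
\]
Let $D$ be the Skorohod space of paths $[0,\infty)\to\{-1,1\}\times\R$, and let $P^N:=\frac1N\sum_i\delta_{(s_i,\lambda_i)}$ be the empirical measure of the $N$ paths. Initial conditions are called $P_0$-\emph{chaotic} if they are exchangeable and, for each $n$, the law of the first $n$ sites converges weakly to $P_0^{\otimes n}$.

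\begin{theorem}[\cite{DFR}]\label{th:limit}
For every probability $P_0$ on $\{-1,1\}\times\R$, equation \eqref{proc} has a solution with initial distribution $P_0$, and its law $P$ on $D$ is unique. For $C^2$ functions $\varphi$ with compact support,
\begin{equation}\label{weak}
\bk{P_t,\varphi}-\bk{P_0,\varphi}=\int_0^t\bk{P_r,\mathcal L(P_r)\varphi}\dd r .
\end{equation}
If the initial conditions are $P_0$-chaotic, then $P^N\to P$ in distribution, for the topology of weak convergence.
\end{theorem}

\section{The noiseless case}

Let $\sigma=0$ and let all fields start from the same constant. Then $\Lambda_t=\lambda(t)$ is deterministic, and with $m(t):=\Mean\Sigma_t$ equation \eqref{proc} gives
\begin{equation}\label{dyn}
\left\{\begin{aligned}
\dot\lambda&=-\alpha\lambda+2\beta(m+\tanh\lambda),\\
\dot m&=-2m-2\tanh\lambda .
\end{aligned}\right.
\end{equation}
We study this globally Lipschitz system on the whole plane. We assume $\alpha>0$, so that the origin is the only fixed point. This assumption is implicit in \cite{DFR}: for $\alpha=0$ the whole curve $m=-\tanh\lambda$ is fixed.

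\subsection*{The attractors}

\begin{theorem}[\cite{DFR}]\label{th:cycle}
Let $\alpha>0$ and $\beta\ge0$.
\begin{itemize}
\item[(i)] If $\beta\le1+\frac\alpha2$, every trajectory of \eqref{dyn} converges to the origin.
\item[(ii)] If $\beta>1+\frac\alpha2$, system \eqref{dyn} has exactly one periodic orbit, and every trajectory other than the fixed point converges to it.
\end{itemize}
\end{theorem}

\begin{proof}
A solution of $\dot z=-kz+p(t)$, with $k>0$, is bounded on $[0,\infty)$ if $p$ is bounded, and converges if $p$ converges. Hence $m$ is bounded, and then so is $\lambda$. Moreover, if $\lambda$ converges then so does $m$, and the limit must be a fixed point. Thus
\begin{equation}\label{basic}
\text{every trajectory is bounded for $t\ge0$, and tends to the origin if $\lambda(t)$ converges.}
\end{equation}
This settles the case $\beta=0$. For $\beta>0$ we use $(\lambda,\dot\lambda)$ as coordinates; the change is bi-Lipschitz and fixes the origin. Differentiating the first equation of \eqref{dyn} and using $\beta\dot m=-\dot\lambda-\alpha\lambda$, we get
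\begin{equation}\label{lien}
\ddot\lambda+f(\lambda)\dot\lambda+2\alpha\lambda=0,\qquad
f(\lambda):=2+\alpha-\frac{2\beta}{\cosh^2\lambda}.
\end{equation}
The function $f$ is even and strictly increasing in $|\lambda|$. The energy $E:=\dot\lambda^2+2\alpha\lambda^2$ satisfies $\dot E=-2f(\lambda)\dot\lambda^2$.

\medskip\noindent
\emph{Case $\beta\le1+\frac\alpha2$.} This is LaSalle's argument \cite{LaSalle}. Since $f(\lambda)>0$ for $\lambda\ne0$, the energy is nonincreasing, so it is constant along the solution started at any limit point of a trajectory. On that solution $\lambda\dot\lambda\equiv0$. Hence $\lambda$ is constant, and $\lambda\equiv0$ by \eqref{lien}. The origin is therefore the only limit point.

\medskip\noindent
\emph{Case $\beta>1+\frac\alpha2$.} Now $f(0)<0$, so $\dot E\ge0$ on $\{E\le\varepsilon\}$ for some $\varepsilon>0$. Along any nonzero trajectory we then have
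\begin{equation}\label{away}
E(t)\ge\min\{E(0),\varepsilon\}>0\qquad(t\ge0).
\end{equation}
By \eqref{basic}, $\lambda$ is bounded and does not converge, so $\dot\lambda$ vanishes at arbitrarily large times. At each such \emph{turning time} $\ddot\lambda=-2\alpha\lambda\neq0$. The turning times are thus isolated, and they are alternately negative minima and positive maxima of $\lambda$.

For $a>0$, let $R(a)>0$ be the first maximum reached by the solution starting from $(\lambda,\dot\lambda)=(-a,0)$. We claim that
\begin{equation}\label{key}
1<\frac{R(b)}{R(a)}<\frac ba\qquad\text{whenever }0<a<b .
\end{equation}

\smallskip\noindent
\emph{Proof of the claim.} In the $(\lambda,\dot\lambda)$ plane, the arc from $(-a,0)$ to $(R(a),0)$ is the graph of a continuous function, positive except at its ends. The arc from $(-b,0)$ lies above it at $\lambda=-a$, and cannot meet it, by uniqueness of solutions. Hence $R(b)>R(a)$.

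For the second inequality, rescale the first arc by writing $x=\lambda/a$ and $u_a(x)=\dot\lambda/a$. The function $u_a$ vanishes at the ends of $[-1,R(a)/a]$ and is positive inside, where \eqref{lien} gives
\[
u_a'=\frac{\ddot\lambda}{\dot\lambda}=-f(ax)-\frac{2\alpha x}{u_a}.
\]
Define $u_b$ likewise, and put $w:=u_a-u_b$ and $c:=\min\{R(a)/a,\,R(b)/b\}>0$. On $(-1,c)$,
\[
w'=qw+f(bx)-f(ax),\qquad q(x):=\frac{2\alpha x}{u_a(x)u_b(x)} .
\]
Since $q$ has the sign of $x$, the integrating factor $\rho(x):=\exp\bigl(-\int_0^xq\bigr)$ satisfies $0<\rho\le1$. Moreover
\begin{equation}\label{identity}
(\rho w)'=\rho\,\bigl(f(bx)-f(ax)\bigr)>0\qquad(x\ne0).
\end{equation}
As $w(-1)=0$ and $\rho$ is bounded, $\rho w$ tends to $0$ at $-1$, and from there it increases strictly. Hence $w\ge\rho w\ge w(0)>0$ on $[0,c)$, and so $u_a(c)\ge w(c)>0$. Thus $c$ is not the right end of the domain of $u_a$, which means that $R(b)/b<R(a)/a$. The claim is proved.

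\smallskip\noindent
\emph{Conclusion.} By \eqref{key}, $R$ is increasing and continuous and has at most one fixed point. Take any nonzero trajectory, and let $a_0,a_1,\dots$ be the values of $|\lambda|$ at its successive turning times. Since \eqref{lien} is invariant under $\lambda\mapsto-\lambda$, we have $a_{n+1}=R(a_n)$, so the sequence is monotone. It is bounded by \eqref{basic} and bounded away from zero by \eqref{away}. It therefore converges to a fixed point $a_*>0$ of $R$, which is the same for all trajectories. The arc from $(-a_*,0)$ to $(a_*,0)$ and its reflection through the origin form a periodic orbit $\Gamma$. Let $T$ be its period.

At the times $t_k\to\infty$ of its successive minima, our trajectory tends to $(-a_*,0)$. By continuous dependence, its uniform distance on $[t_k,t_k+2T]$ from the periodic solution started at $(-a_*,0)$ at time $t_k$ tends to zero. For large $k$ this interval contains $t_{k+1}$, because $\dot\lambda$ is then negative at $t_k+\frac34T$ and positive at $t_k+\frac54T$. So the trajectory converges to $\Gamma$. In particular, there is no other periodic orbit.
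\end{proof}

\begin{rem}
The attractors are also stable. For the origin this follows from $\dot E\le0$, or directly from \eqref{dyn} if $\beta=0$. For $\Gamma$ it follows from continuous dependence and the fact that, by \eqref{key}, $|\log(a_n/a_*)|$ never increases.
\end{rem}

On $\Gamma$ the magnetization is not constant, since otherwise $\tanh\lambda=-m$ would be constant too. At low temperature, then, the macroscopic magnetization approaches a periodic oscillation from every initial state except the disordered one.

\section{Comparison and conclusions}

We indicate what the proof of Theorem~\ref{th:cycle}(ii) saves with respect to each earlier method.

The energy method needs the nonzero roots of the primitive of $f$, a separate treatment of small and large orbits, the monotonicity of three integrals, and an estimate of their behavior at infinity. Here \eqref{identity} treats all amplitudes at once. The only information needed about large orbits is their boundedness, which is immediate in the original variables.

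The method of Sansone and Massera needs a cycle to start from, a proof that it is star-shaped, and a study of the flow across its dilates. Sansone's analytic version, in polar coordinates, also requires $|f|<2\omega$ in \eqref{intro}, to keep the angular velocity from vanishing. Here the independent variable is $\lambda$, which is monotone between turning times by definition, so none of these questions arises.

The Dulac method starts from an equally short computation: the function $V=\dot\lambda^2+f(\lambda)\lambda\dot\lambda+2\alpha\lambda^2$ satisfies $\dot V+fV=\lambda f'(\lambda)\dot\lambda^2$. To reach the theorem from there, one first locates the cycles with respect to $\{V=0\}$. One then applies either the Bendixson--Dulac theorem for multiply connected domains \cite{GG1,GG2}, or a stability criterion together with the impossibility of two adjacent attracting cycles \cite{Sabatini}. This gives uniqueness. Existence and global attraction still require boundedness, repulsion from the origin, and the Poincar\'e--Bendixson theorem. Our proof keeps only boundedness and repulsion, and replaces all the planar theory by the convergence of a monotone sequence.

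The earlier methods do give more in other directions. The energy method allows dampings that are not monotone in $|x|$, the other two do not need $f$ to be even, and the Dulac method also shows that the cycle is hyperbolic. None of this is part of Theorem~\ref{th:cycle}.

\appendix
\section{Proof of Theorem~\ref{th:limit}}

The proof in \cite{DFR} applies Graham's results on McKean--Vlasov equations with jumps \cite{Graham}. We use instead the fact that all sites feel the interaction through one common function of time. This function is handled by a Gronwall estimate in the manner of Kurtz \cite{Kurtz}, and the paths by the usual coupling \cite{Sznitman}.

\medskip\noindent
\emph{Construction.} Give site $i$ a noise $\omega_i$ consisting of $B_i$, a Poisson clock of rate $2$, and a uniform variable $U\in[-1,1]$ for each ring of the clock. All of these are independent, and independent of the initial data $z_i:=(s_i(0),\lambda_i(0))$. Say that a spin is \emph{driven} by an adapted path $\ell$ if, at each ring $t$, it is set to $+1$ when $U>\tanh\ell(t-)$ and to $-1$ otherwise. Such a spin $s$ flips at rate $1+\tanh(s\ell)$. Two spins with the same initial value and noise, driven by $\ell$ and $\ell'$, receive different updates at rate $|\tanh\ell-\tanh\ell'|$. Hence
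\begin{equation}\label{couple}
\mathbf P(\text{they differ somewhere on }[0,T])\le\Mean\int_0^T|\ell-\ell'|\dd t .
\end{equation}
Let $s_i$ be driven by $\lambda_i$, and let $\xi_i$ solve $\dd\xi_i=-\alpha\xi_i\dd t+\sigma\dd B_i$ with $\xi_i(0)=\lambda_i(0)$. By \eqref{micro}, $\lambda_i=\xi_i+h_N$ with $h_N$ the same for all $i$, and
\begin{equation}\label{pre}
\begin{aligned}
h_N(t)&=-\alpha\int_0^th_N\dd r-\beta\bigl(m_N(t)-m_N(0)\bigr),\\
m_N(t)&=m_N(0)-2\int_0^t\Bigl(m_N+\frac1N\sum_i\tanh(\xi_i+h_N)\Bigr)\dd r+M_N(t).
\end{aligned}
\end{equation}
Here $M_N$ is a martingale with $\Mean M_N(T)^2\le8T/N$, since $m_N$ makes jumps of size $2/N$ at total rate at most $2N$.

\medskip\noindent
\emph{The limit process.} Let $\dd\xi=-\alpha\xi\dd t+\sigma\dd B$, with $(\Sigma_0,\xi(0))$ of law $P_0$. Any solution of \eqref{proc} has the form $\Lambda=\xi+h$ with $h$ deterministic, and $h$ and $m:=\Mean\Sigma$ satisfy
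\begin{equation}\label{ode}
\dot h=-\alpha h-\beta\dot m,\qquad
\dot m=-2\bigl(m+\Mean\tanh(\xi(t)+h)\bigr),\qquad
h(0)=0,\quad m(0)=\bk{P_0,s}.
\end{equation}
This system is continuous in $t$ and globally Lipschitz in $(m,h)$, so it has exactly one solution. That determines $h$, and with it the law of $(\Sigma,\Lambda)$. Conversely, given the solution of \eqref{ode}, let $\Sigma$ be driven by $\Lambda:=\xi+h$. Then $\Mean\Sigma$ solves the same linear initial value problem as $m$, so it equals $m$, and \eqref{proc} holds. It\^o's formula gives \eqref{weak}.

\medskip\noindent
\emph{A law of large numbers.} If $G(z,\omega)$ is bounded and measurable, and $\bar G(z):=\Mean G(z,\omega)$ is continuous, then
\begin{equation}\label{lln}
\frac1N\sum_iG(z_i,\omega_i)\longrightarrow\bk{P_0,\bar G}\qquad\text{in }L^2 .
\end{equation}
Indeed, given the initial data, the average has variance $O(1/N)$ and mean $\frac1N\sum_i\bar G(z_i)$. The latter converges in $L^2$, as one sees by expanding the square and using chaoticity for one and two sites.

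\medskip\noindent
\emph{Convergence.} Fix $T$, and put $\Delta_N:=\sup_{t\le T}|h_N-h|$ and
\[
e_N(t):=\Bigl|\frac1N\sum_i\tanh(\xi_i(t)+h(t))-\Mean\tanh(\xi(t)+h(t))\Bigr| .
\]
Subtract the integrated form of \eqref{ode} from \eqref{pre}. Since $\tanh$ is $1$-Lipschitz, Gronwall's lemma gives, with $C=C(\alpha,\beta,T)$,
\[
\Delta_N\le C\Bigl(|m_N(0)-m(0)|+\sup_{t\le T}|M_N(t)|+\int_0^Te_N\dd t\Bigr).
\]
By \eqref{lln}, Doob's inequality and dominated convergence, $\Mean\Delta_N\to0$.

Let $\bar\lambda_i:=\xi_i+h$, and let $\bar s_i$ be driven by $\bar\lambda_i$, with initial value $s_i(0)$ and noise $\omega_i$. On $[0,T]$ we have $|\lambda_i-\bar\lambda_i|\le\Delta_N$, and by \eqref{couple} $s_i\equiv\bar s_i$ except with probability at most $T\,\Mean\Delta_N$. Give $D$ the Skorohod metric of \cite[Section 3.5]{EK}, which for every $T$ is at most $e^{-T}$ plus the uniform distance on $[0,T]$. For bounded Lipschitz $F:D\to\R$ it follows that
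\[
\Mean\Bigl|\bk{P^N,F}-\frac1N\sum_iF(\bar s_i,\bar\lambda_i)\Bigr|\longrightarrow0 .
\]
Now $F(\bar s_i,\bar\lambda_i)$ has the form $G(z_i,\omega_i)$, with $\bk{P_0,\bar G}=\bk{P,F}$. Changing $\lambda_i(0)$ by $\delta$ changes $\bar\lambda_i$ by at most $|\delta|$, so $\bar G$ is continuous, again by \eqref{couple}. Thus \eqref{lln} gives $\bk{P^N,F}\to\bk{P,F}$ in probability. As $D$ is separable, countably many such $F$ determine weak convergence. Hence $P^N\to P$ in probability, and so in distribution. \qed

\end{document}
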